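# An Exact Linear Criterion for the Critical Temperature of the Attractive Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear criterion detects when a normal state becomes unstable towards pairing, but a phase transition could occur before that. We show that this does not happen in the many-body attractive Hubbard model, for any coupling, filling, geometry and time-reversal invariant hopping of finite range. In two dimensions, the partition function stays free of zeros under all small local perturbations if and only if the pair susceptibility is finite. In three dimensions the same holds with one additional spatial moment. For periodic systems the criterion implies analyticity of the pressure and uniqueness of the periodic equilibrium state. We also prove that in two dimensions, in contrast to BCS theory, edges and corners do not raise the critical temperature. The main tool is an inequality of Simon type for interacting fermions.

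## 1 Introduction

The critical temperature of a superconductor is usually computed from a linear problem. In BCS theory this is justified for translation invariant states [9]. In general, linearization only gives a temperature $T_l$ below which the system superconducts. Roos [21] found a second linear criterion, which gives a temperature $T_u$ above which the system is normal. She showed that $T_u>T_l$ is possible and asked where in between the transition lies.

The same question arises for the many-body systems that BCS theory approximates. There the linear criterion is that of Thouless [27]: the normal phase should end where the pair susceptibility diverges. This could fail in several ways. The transition could be of first order, or charge order or phase separation could set in earlier. For instance, dynamical mean-field theory has a discontinuous transition between two normal solutions [12].

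In this paper we prove that the normal phase of the attractive Hubbard model is characterized by its linear response to a pair field. We use no mean-field approximation and no small parameter. To our knowledge, analyticity at zero field in dimensions $d\ge2$ was previously known only in perturbative regimes, see e.g. [4, 28].

For the Ising model, results of this kind follow from the Simon–Lieb inequality [25, 14] and the work of Ott [18]. The closest quantum result is due to Heeney, Lis, Ryan and Ueltschi [11]. They use a dimer representation to prove a Simon–Lieb inequality for the quantum XY model, and deduce that its disordered phase is open. For the attractive Hubbard model, positivity of pair correlations goes back to Lieb's spin reflection positivity [15, 8]. Rayudu, Misawa, Zhao and Takahashi [19] recently proved a Lee–Yang theorem which excludes transitions at nonzero pair field, see also [20]. We start from a multivariate form of their theorem and use it to study zero field.

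We also consider boundaries. In BCS theory, edges and corners can raise the critical temperature in dimensions one and two [10, 22, 23], and [21] bounds this effect for half-spaces at weak coupling. We show that in the many-body model it is absent in these dimensions.

### 1.1 The linear criterion

Let $\Lambda$ be a subset of a torus $(\mathbb Z/N\mathbb Z)^d$ with graph distance $|x-y|$. This covers all finite subsets of $\mathbb Z^d$. With $b_x=c_{x\downarrow}c_{x\uparrow}$, the Hamiltonian on Fock space is

$$H=\sum_{x,y\in\Lambda}\sum_{\sigma,\sigma'}(h_{xy})_{\sigma\sigma'}c^*_{x\sigma}c_{y\sigma'}-\sum_{x\in\Lambda}U_x\,b_x^*b_x .\tag{1.1}$$

The $2\times2$ matrices $h_{xy}$ include the chemical potential and any external potential.

**Assumption 1.1.** For some $R\in\mathbb N$ and $J>0$,

1. $h_{xy}=h_{yx}^*$, $\|h_{xy}\|\le J$, and $h_{xy}=0$ for $|x-y|>R$;
2. $\sigma_2\overline{h_{xy}}\sigma_2=h_{xy}$, where $\sigma_2$ is the second Pauli matrix;
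3. $0\le U_x\le J$.

The second condition is time-reversal invariance. It holds for real spin-independent hopping and allows spin-orbit coupling.

Let $\beta=1/T$, $Z(H)=\operatorname{Tr}e^{-\beta H}$, $P_x=b_x+b_x^*$ and $P=\sum_xP_x$. The pair susceptibility is the kernel

$$\chi(x,y)=T\,\partial_s\partial_t\log Z(H-sP_x-tP_y)\big|_{s=t=0}.$$

It is nonnegative. We describe an infinite system by a *family* $\mathfrak F$ of Hamiltonians (1.1) with common $d,R,J$, for example on growing tori, slabs or boxes. Put

$$\mathcal X(T)=\sup_{H\in\mathfrak F}\ \max_x\sum_y(1+|x-y|)^{(d-2)_+}\chi(x,y).$$

The linear criterion is $\mathcal X(T)<\infty$. For $d\le2$ it says that the pair susceptibility is finite. In the ladder approximation, $\chi$ is the geometric series in the Birman–Schwinger operator of the linearized gap equation, and its divergence determines $T_l$.

We define the normal phase without reference to pairing, in the spirit of Yang–Lee and Dobrushin–Shlosman [7].

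**Definition 1.2.** The family $\mathfrak F$ is *normal* at $T$ if for every $r\in\mathbb N_0$ there is $\varepsilon>0$ such that

$$Z\Big(H+\sum_xV_x\Big)\ne0$$

for all $H\in\mathfrak F$ and all even operators $V_x$ supported within distance $r$ of $x$ with $\|V_x\|\le\varepsilon$. The critical temperature $T_c$ is the supremum of the temperatures at which $\mathfrak F$ is not normal, with $\sup\emptyset=0$.

The $V_x$ need not be self-adjoint or respect any symmetry of $H$. Thus $T_c$ detects phase transitions of every kind.

### 1.2 Results

Our first result is a correlation inequality.

**Theorem 1.3.** *Let $H$ satisfy Assumption 1.1, let $S\subset\Lambda$, $x\in S$ and $y\notin S$. Then*

$$\sqrt{\chi(x,y)}\le\frac1{\sqrt{2T}}\sum_{(z,w)}\sqrt{\chi(x,z)}\;\|h_{zw}\|\,\sqrt{\chi(w,y)},$$

*where the sum runs over the ordered pairs with exactly one element in $S$.*

The interaction does not appear explicitly. At every coupling, $\sqrt\chi$ obeys the geometric resolvent inequality of a one-particle Green function. This leads to the main theorem.

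**Theorem 1.4.** *Let $d\ge1$, $T>0$, and let $\mathfrak F$ satisfy Assumption 1.1. The following are equivalent.*

- *(i) $\mathcal X(T)<\infty$.*
- *(ii) There are $C,c>0$ such that $\chi(x,y)\le Ce^{-c|x-y|}$ throughout $\mathfrak F$.*
- *(iii) $\mathfrak F$ is normal at $T$.*
- *(iv) There is $\varepsilon>0$ such that $Z(H-sP)\neq0$ for all $H\in\mathfrak F$ and all complex $|s|\le\varepsilon$.*

**Corollary 1.5.** *We have $T_c=\sup\{T>0:\mathcal X(T)=\infty\}<\infty$. The set of normal temperatures is open, and $\mathcal X(T)\to\infty$ as $T$ approaches any positive temperature outside it. In particular, $\mathcal X(T)\to\infty$ as $T\downarrow T_c$ if $T_c>0$.*

**Remark 1.6.** For $d\ge3$ we do not know whether the weight in $\mathcal X$ can be dropped. For $d=3$, Corollary 1.5 says that the susceptibility or the coherence length diverges at $T_c$. We do not prove long-range order below $T_c$, and we do not exclude a second normal phase at lower temperatures. Nor do we prove $T_c>0$; see [31] for pairing order at strong coupling in $d\ge4$. The question of [21] for the BCS functional with a general pair potential is not treated here.

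**Remark 1.7.** A particle-hole transformation of one spin species maps the half-filled repulsive Hubbard model with real bipartite hopping to (1.1). Under it, $P_x$ corresponds to a staggered spin component. All our results therefore hold for that model, with the antiferromagnetic susceptibility in place of $\chi$.

#### 1.2.1 Translation invariant systems

Let $h$ and $U$ be periodic on $\mathbb Z^d$. Let $\mathfrak F^0$ consist of the corresponding Hamiltonians on tori whose side $N>2R$ is a multiple of the period. The pressure in a pair field is

$$p(\eta)=\lim_{N\to\infty}TN^{-d}\log Z(H-\eta P).$$

The criterion can be read off from this one function.

**Theorem 1.8.** *Let $\nu=\lceil d/2\rceil$. Then $\mathfrak F^0$ is normal at $T$ if and only if, as $\eta\to0$, $p(\eta)$ equals a polynomial in $\eta^2$ up to $O(\eta^{2\nu})$.*

*In that case there is exactly one periodic equilibrium state. Moreover, near the given parameters, the pressure is jointly analytic in the temperature and in the coupling constants of any finite set of periodic, even interactions of finite range.*

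In two dimensions, the single bound $p(\eta)-p(0)\le C\eta^2$ therefore rules out charge order, magnetic order and phase separation.

#### 1.2.2 Half-spaces

Let $\Sigma$ be the set of sites of the torus within distance $R$ of one of the hyperplanes $\{x_j=0\}$. Let $\mathfrak F^1$ arise from $\mathfrak F^0$ by changing $h_{xy}$ for $x,y\in\Sigma$ in any way compatible with Assumption 1.1. Cutting along one hyperplane gives slabs, which approximate a half-space, for instance with Dirichlet or Neumann conditions. Cutting along all of them gives boxes. Denote the critical temperatures by $T_c^0$ and $T_c^1$.

**Theorem 1.9.** *If $\mathfrak F^1$ is normal at $T$, then so is $\mathfrak F^0$. For $d\le2$ the converse holds as well. Hence $T_c^1\ge T_c^0$ in every dimension, and $T_c^1=T_c^0$ for $d\le2$.*

Section 2 derives the basic inequalities from the Lee–Yang property. Section 3 proves Theorem 1.3 and a finite-size criterion. Theorems 1.4, 1.8 and 1.9 are proved in Sections 4, 5 and 6. Unless stated otherwise, constants $C,c>0$ depend only on $d,R,J$ and a compact subset of $(0,\infty)$ containing $T$.

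## 2 Stable polynomials and correlation inequalities

For $S\subset\Lambda$ let $\mathcal L_S$ be the span of the $c_{x\sigma},c^*_{x\sigma}$ with $x\in S$. Let $|\cdot|$ be the Euclidean norm in which these operators are orthonormal. We identify the exterior algebra of $\mathcal L=\mathcal L_\Lambda$, as a vector space, with the operators on Fock space by antisymmetrizing products. For example, $A\wedge B=\frac12[A,B]$.

Let $\Theta$ be the antilinear $*$-automorphism with $\Theta c_{x\uparrow}=ic_{x\downarrow}$ and $\Theta c_{x\downarrow}=-ic_{x\uparrow}$. On $\mathcal L$ we have $\Theta^2=-1$. For $A\in\mathcal L$ put

$$\Pi(A)=\Theta A\wedge A .$$

This operator is $\Theta$-invariant. Let $\mathcal C$ be the convex cone of finite sums of such operators, and let $\mathcal Q=\mathcal C-\mathcal C$. We write $X\preceq Y$ if $Y-X\in\mathcal C$. This is not the operator order, since

$$\Pi(c_{x\sigma})=ib_x,\qquad\Pi(c_{x\sigma}^*)=ib_x^* .$$

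Define

$$W_x=i(b_x+b_x^*),\qquad Q_x=i(b_x-b_x^*),\qquad K_{zw}=\sum_{\sigma,\sigma'}(h_{zw})_{\sigma\sigma'}\,c^*_{z\sigma}\wedge c_{w\sigma'} .$$

We write $W_S,Q_S$ for the sums over $x\in S$, and $W=W_\Lambda$. Then

$$\pm Q_x\preceq W_x,\qquad\pm K_{zw}\preceq\|h_{zw}\|(ib_z^*+ib_w),\qquad\Pi(A)\preceq2|A|^2W_S\quad(A\in\mathcal L_S).\tag{2.1}$$

The first relation is immediate. For the second, compute

$$\Pi(c_{w\uparrow}\pm ic^*_{z\downarrow})=ib_z^*+ib_w\pm\sum_\sigma c^*_{z\sigma}\wedge c_{w\sigma}.$$

Time-reversal invariance means $h_{zw}=\|h_{zw}\|u$ with $u\in SU(2)$, and replacing the spinor $c_w$ by $uc_w$ changes neither $b_w$ nor the action of $\Theta$. For the third, note that the sum of $\Pi$ over any orthonormal basis of $\mathcal L_S$ equals $2W_S$.

We call an operator $H$ *admissible* if $Z(H)\ne0$ and, up to a real constant, $H=K-\sum_xU_xb_x^*b_x$ with $K\in\mathcal Q$ and $U_x\ge0$. It need not be self-adjoint. The Hamiltonian (1.1) is admissible.

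Let $\mathcal E$ be the space of finitely supported functions $[0,\beta]\to\mathcal L$. Write $A(\tau)$ for the function with value $A$ at $\tau$ and zero elsewhere. On the exterior algebra of $\mathcal E$ define the time-ordered expectation by

$$\omega\big(X_1(\tau_1)\wedge\dots\wedge X_n(\tau_n)\big)=Z(H)^{-1}\operatorname{Tr}\big[e^{-(\beta-\tau_1)H}X_1e^{-(\tau_1-\tau_2)H}\cdots X_ne^{-\tau_nH}\big]\tag{2.2}$$

for $\tau_1>\dots>\tau_n$ and $X_j\in\bigwedge\mathcal L$. Even elements commute, and we omit $\wedge$ between them. For $a\in\mathcal E$ put $\Pi(a)=\Theta a\wedge a$.

An entire function on $\mathbb C^n$ is *real stable* if it is real on $\mathbb R^n$ and has no zero with all $\operatorname{Im}u_j>0$. We use three known facts, see [29] for a survey.

- **(S1)** The class consisting of the real stable polynomials and $0$ is closed under identifying variables, scaling them by positive numbers and giving them real values. Locally uniform limits are real stable or zero.
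- **(S2)** The same class is closed under $1-\lambda\partial_u\partial_v$ for $\lambda\ge0$ [16].
- **(S3)** If $\Psi$ is real stable and multi-affine, i.e. of degree at most one in each variable, then $\partial_i\Psi\,\partial_j\Psi\ge\Psi\,\partial_i\partial_j\Psi$ on $\mathbb R^n$ [5].

The first lemma is the form of the Lee–Yang theorem of [19] that we need. Its variables may be nonlocal in time.

**Lemma 2.1.** *For admissible $H$ and $a_1,\dots,a_n\in\mathcal E$, the multi-affine polynomial $\Psi(u)=\omega\big(\prod_j(1+u_j\Pi(a_j))\big)$ is real stable.*

**Lemma 2.2.**

*(a) Let $\Psi$ be real stable and multi-affine. At real points where $\Psi\neq0$, the functions $\gamma_{ij}=-\partial_i\partial_j\log|\Psi|$ satisfy*

$$\gamma_{ij}\ge0,\qquad|\partial_k\gamma_{ij}|\le2\sqrt{\gamma_{ij}\gamma_{ik}\gamma_{jk}} .$$

*(b) If $\Psi$ is a real stable entire function and $\Psi(t,\dots,t)\ne0$ for $t\in[-1,1]$, then $\Psi(u)\ne0$ whenever all $|u_j|<1/2$.*

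*(c) The hypothesis of (b) holds if $\Psi$ is as in (a), $\Psi(0)\ne0$, and the matrix $G=(\sqrt{\gamma_{ij}(0)})$ has operator norm less than one.*

Part (a) is the known sign condition on the discriminant of the expression in (S3) [29], written in terms of cumulants as in [26]. Part (b) is of edge-of-the-wedge type [24], and a sharper version for polynomials appears in [30].

For admissible $H$ and $X_j\in\mathcal Q$ define

$$F_n^H(X_1,\dots,X_n)=\partial_{s_1}\cdots\partial_{s_n}\log Z\Big(H-\sum_js_jX_j\Big)\Big|_{s=0},\qquad\Gamma^H=-F_2^H .$$

We omit the superscript when it is clear.

**Lemma 2.3.** *Let $H$ be admissible and $X,Y,Y'\in\mathcal C$.*

*(a) We have $\Gamma(X,Y)\ge0$. If $\pm K\preceq Y'$, then*

$$|F_3(X,Y,K)|\le2\sqrt{\Gamma(X,Y)\,\Gamma(X,Y')\,\Gamma(Y,Y')} .\tag{2.3}$$

*(b) The function $Z(H-sY-tX)$ is real stable. The function $s\mapsto-F_1^{H-sY}(X)$ maps the upper half-plane to its closure. Its derivatives of odd order are nonnegative at all real $s$ with $Z(H-sY)\neq0$.*

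### 2.1 Proof of Lemma 2.1

First let $H=0$. By Wick's theorem for the trace, $\omega(e_1\wedge\dots\wedge e_{2n})$ is the Pfaffian of the matrix $\mathsf C_{kl}=\mathsf C(e_k,e_l)$, where

$$\mathsf C(A(\tau),B(\tau'))=\tfrac12\operatorname{sgn}(\tau-\tau')\{A,B\}.$$

This bilinear form is antisymmetric, and $\mathsf C(\Theta e,\Theta e')=\overline{\mathsf C(e,e')}$. In particular $\Psi$ has real coefficients.

Take $e_{2j-1}=\Theta a_j$ and $e_{2j}=a_j$. Let $D=\operatorname{diag}(u_1,u_1,\dots,u_n,u_n)$, and let $\Omega$ be block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then

$$\Psi=\operatorname{Pf}(\Omega+D^{1/2}\mathsf CD^{1/2}),\qquad\Psi^2=\det(1+DM),$$

where $M=\Omega^{-1}\mathsf C$ has entries $M_{kl}=\mathsf C(\Theta e_k,e_l)$. Since $\overline{M_{kl}}=\mathsf C(-e_k,\Theta e_l)=M_{lk}$, the matrix $M$ is Hermitian. If all $\operatorname{Im}u_j>0$, then $D^{-1}+M$ has negative definite imaginary part. Hence $\Psi(u)\ne0$.

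For general $H$, write $K=\sum_lk_l\Pi(A_l)$ with real $k_l$, and note that $b_x^*b_x=-\Pi(c^*_{x\uparrow})\Pi(c_{x\uparrow})$ as an operator product. By the Lie product formula, each exponential in (2.2) is, up to a positive constant, a limit of products of factors

$$1-\delta k_l\Pi(A_l)\qquad\text{and}\qquad1-\delta U_x\Pi(c^*_{x\uparrow})\Pi(c_{x\uparrow}),\qquad\delta>0 .$$

We obtain these from the case $H=0$ by inserting further factors $1+v\Pi(A(\tau))$ at distinct new times. For a factor of the first kind, set $v=-\delta k_l$. For one of the second kind, use two consecutive variables, apply $1-\delta U_x\partial_v\partial_{v'}$ and set $v=v'=0$. The claim follows from (S1), (S2) and $\Psi(0)=1$. ∎

### 2.2 Proof of Lemma 2.2

(a) Nonnegativity is (S3). Let $F=\log|\Psi|$ and let $e_k$ be the $k$-th unit vector. We have the identity $\Psi(u+te_k)=\Psi(u)(1+t\partial_kF(u))$. Taking the logarithm and differentiating in $u_i$ and $u_j$ gives

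$$0\le\gamma_{ij}(u+te_k)=\gamma_{ij}+s\,\partial_k\gamma_{ij}+s^2\gamma_{ik}\gamma_{jk},\qquad s=\frac t{1+t\partial_kF},$$

with the right side evaluated at $u$. The variable $s$ takes all real values with at most one exception. Hence the discriminant is nonpositive.

(b) For $0\le t\le1$ consider $\zeta\mapsto\Psi(\zeta\mathbf 1+t(1-\zeta^2)u)$. On the unit circle, $|1-\zeta^2|=2|\operatorname{Im}\zeta|$. So for $\zeta\neq\pm1$ on the circle, the imaginary parts of all arguments have the sign of $\operatorname{Im}\zeta$. The function therefore has no zeros on the circle. For $t=0$ it has none in the disc. By the argument principle the same holds for $t=1$. Now take $\zeta=0$.

(c) Let $G(t)=(\sqrt{\gamma_{ij}(t\mathbf 1)})$ on the largest interval around $0$ where $\Psi(t\mathbf 1)\ne0$. By (a), $|\frac d{dt}\sqrt{\gamma_{ij}+\delta}|\le(G^2)_{ij}$ for every $\delta>0$. We integrate and let $\delta\to0$. The operator norm is monotone in nonnegative entries, so

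$$\|G(t)\|\le\|G(0)\|+\Big|\int_0^t\|G(s)\|^2ds\Big| .$$

Thus $\|G(t)\|\le\|G(0)\|/(1-\|G(0)\|)$ for $|t|\le1$ in this interval. But $\sum_{ij}G_{ij}(t)^2=-\frac{d^2}{dt^2}\log|\Psi(t\mathbf 1)|$ diverges at a zero. ∎

### 2.3 Proof of Lemma 2.3

(a) By the Dyson series, $F_n(X_1,\dots,X_n)$ is the integral over $[0,\beta]^n$ of the $\omega$-cumulant of $X_1(\tau_1),\dots,X_n(\tau_n)$. The cumulants of elements $\Pi(a_j)$ are derivatives of $\log\Psi$ at $0$. Lemmas 2.1 and 2.2(a) therefore give $\Gamma(X,Y)\ge0$.

Write $K=Y_+-Y_-$ with $Y_\pm=(Y'\pm K)/2\in\mathcal C$. Expand $X,Y,Y_\pm$ into terms $\Pi(A)$ and apply Lemma 2.2(a) to each third cumulant. Then (2.3) follows from the Cauchy–Schwarz inequality in the form

$$\iiint\sqrt{f_1(i,j)f_2(i,k)f_3(j,k)}\le\Big(\iint f_1\iint f_2\iint f_3\Big)^{1/2}.$$

Here each variable consists of a time and a summation index, and $k$ runs over the terms of both $Y_+$ and $Y_-$.

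(b) As in Section 2.1, $Z(H-sY-tX)$ is a locally uniform limit of real stable polynomials, so it is real stable. The case $X=0$ shows that $Z(H-sY)$ has only real zeros. For fixed $\operatorname{Im}s>0$, the zeros in $t$ of the approximating polynomials lie in the closed lower half-plane. Hence their logarithmic derivatives at $t=0$ have nonpositive imaginary part. This gives the mapping property. The sign of the odd derivatives follows from the Nevanlinna representation. ∎

## 3 Decay of the pair susceptibility

We combine (2.3) with gauge invariance. For classical ferromagnets, local Ward identities were used for the same purpose in [1].

For $f:\Lambda\to\mathbb R$ let $\delta_f$ be the commutator with $\frac12\sum_{x,\sigma}f(x)c^*_{x\sigma}c_{x\sigma}$. It annihilates the interaction, and

$$\delta_fb_x=-f(x)b_x,\qquad\delta_fb_x^*=f(x)b_x^*,\qquad\delta_fK_{zw}=\tfrac12(f(z)-f(w))K_{zw}.$$

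In particular $\delta_fW_x=-f(x)Q_x$ and $\delta_fQ_x=-f(x)W_x$. Traces are invariant under the conjugation $e^{t\delta_f}$. Differentiating in $t$ gives

$$F_1(\delta_fX)=F_2(X,\delta_fH),\qquad F_2(\delta_fX,Y)+F_2(X,\delta_fY)=F_3(X,Y,\delta_fH).\tag{3.1}$$

From now on $H$ is as in (1.1). For later use we include a pair field and put

$$H_\eta=H-\sum_x\eta_xQ_x\quad(0\le\eta_x\le1),\qquad g(x,y)=\Gamma^{H_\eta}(W_x,W_y)^{1/2}.$$

For $\eta=0$ we have $g^2=\beta\chi$. The operator $H_\eta$ is admissible and self-adjoint. So $F_1(W_x)$ is both real and imaginary, and hence zero. Therefore

$$g(x,y)^2=\beta\int_0^\beta S_{xy}(t)\,dt,\qquad S_{xy}(t)=Z(H_\eta)^{-1}\operatorname{Tr}\big[e^{-(\beta-t)H_\eta}P_xe^{-tH_\eta}P_y\big].\tag{3.2}$$

We shall repeatedly use Hölder's inequality for traces,

$$\Big|\operatorname{Tr}\prod_je^{-t_jH_\eta}B_j\Big|\le Z(H_\eta)\prod_j\|B_j\|\qquad\Big(t_j\ge0,\ \sum_jt_j=\beta\Big).\tag{3.3}$$

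It gives $g\le\beta$.

For $L\in\mathbb N$ let $\partial_L(x)=\{z\in\Lambda:L-R<|z-x|\le L+R\}$ and

$$\phi_L(x)=\sum_{z\in\partial_L(x)}g(x,z)+\|\eta\|_\infty L^d .$$

**Lemma 3.1.** *(a) There is $c_0>0$ with the following property. If for every $x$ there is $L\le L_0$ with $\phi_L(x)\le c_0$, then*

$$g(x,y)\le2\beta e^{-\kappa|x-y|}\quad\text{for all }x,y,\tag{3.4}$$

*with $\kappa=\log2/(L_0+R)$.*

*(b) For every $M$ there are $L_0$ and $\eta_0>0$ such that the hypothesis of (a) holds whenever $\|\eta\|_\infty\le\eta_0$ and*

$$\max_x\sum_{|y-x|\le L_0+R}(1+|x-y|)^{(d-2)_+}g(x,y)^2\le M .$$

### 3.1 Proof of Theorem 1.3

Let $\eta=0$. Conservation of particle number gives $\Gamma(ib_x,ib_y)=\Gamma(ib_x^*,ib_y^*)=0$. The numbers $\Gamma(ib_x,ib_y^*)$ and $\Gamma(ib_x^*,ib_y)$ are real, and they are complex conjugates since $H$ is self-adjoint. So both equal $g(x,y)^2/2$.

Apply (3.1) with $f=1_S$, $X=ib_x$ and $Y=ib_y^*$. By (2.1) and (2.3),

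$$\tfrac12g(x,y)^2\le\tfrac12\sum_{(z,w)}|F_3(X,Y,K_{zw})|\le2^{-3/2}g(x,y)\sum_{(z,w)}g(x,z)\|h_{zw}\|g(w,y).$$

Since $g^2=\beta\chi$, this is the claim. ∎

### 3.2 Proof of Lemma 3.1

(a) Let $S$ be the ball of radius $L$ around $x$, let $y\notin S$ and $f=1_S$. Then $\delta_fH_\eta$ consists of terms $\pm\frac12K_{zw}$ with $z,w\in\partial_L(x)$ and terms $\eta_zW_z$ with $z\in S$.

Apply (3.1) with $Y=W_y$ and $X\in\{ib_x,ib_x^*\}$. Bound each term by (2.3), using $X\preceq W_x$ and $\pm K_{zw}\preceq J(W_z+W_w)$. Adding the two results and using $g\le\beta$ in the terms with $\eta_z$, we get

$$g(x,y)\le C\phi_L(x)\max_{|w-x|\le L+R}g(w,y).$$

Put $c_0=1/(2C)$ and iterate $\lfloor|x-y|/(L_0+R)\rfloor$ times.

(b) The shell $\partial_L(x)$ has at most $CL^{d-1}$ points, and each point lies in at most $2R$ shells. By the Cauchy–Schwarz inequality,

$$\sum_{L=1}^{L_0}\frac1L\Big(\sum_{z\in\partial_L(x)}g(x,z)\Big)^2\le C\sum_{L=1}^{L_0}L^{d-2}\sum_{z\in\partial_L(x)}g(x,z)^2\le CM .$$

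Since $\sum1/L$ diverges, we can choose $L_0$ such that one of the shell sums is at most $c_0/2$. Then take $\eta_0=c_0L_0^{-d}/2$. ∎

## 4 Proof of Theorem 1.4

The main step is to pass from the decay of one correlation function to stability under all local perturbations.

**Lemma 4.1.** *Let $H_\eta$ satisfy (3.4) with some $0<\kappa\le1$. Let $r\in\mathbb N_0$, and let $m$ be twice the number of points in a ball of radius $r$ in $\mathbb Z^d$. There is $c_r>0$ such that $Z(H_\eta+\sum_xV_x)\ne0$ for all even $V_x$ supported within distance $r$ of $x$ with $\|V_x\|\le c_r\kappa^{dm}$.*

We prove this in Section 4.1.

*Proof of Theorem 1.4.* The implications (ii)⇒(i) and (iii)⇒(iv) are trivial. Lemmas 3.1 and 4.1 with $\eta=0$ give (i)⇒(iii). It remains to prove (iv)⇒(ii), which we do by a Combes–Thomas argument [6].

Let $\mathcal B=\{M\in\mathcal Q:\pm M\preceq\frac\varepsilon3W\}$. This set is convex. Each of its elements has the form $\frac\varepsilon3(Y_+-Y_-)$ with $Y_\pm\in\mathcal C$ and $Y_++Y_-=W$. Lemma 2.2(b), applied to $Z(H-\varepsilon u_1Y_+-\varepsilon u_2Y_-)$, shows that $Z(H-M)\ne0$ on $\mathcal B$.

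Fix $x$ and put $\varphi(M)=-F_1^{H-M}(W_x)$. By Lemma 2.3(a), $\varphi$ is increasing on $\mathcal B$ with respect to $\preceq$. The function $s\mapsto\varphi(sW)$ is odd by gauge invariance. By Lemma 2.3(b) and (iv), it has the form

$$\varphi(sW)=as+\sum_j\frac{a_js}{t_j^2-s^2},\qquad a,a_j\ge0,\quad t_j>\varepsilon .$$

For imaginary $s$ the operator $H-sW$ is self-adjoint, so $|\varphi(sW)|\le\beta$. Comparing $s=\varepsilon/3$ with $s=i\varepsilon/3$ gives $\varphi(\frac\varepsilon3W)\le2\beta$. By monotonicity, $|\varphi|\le2\beta$ on $\mathcal B$.

Now let $\pm M\preceq\frac\varepsilon6W$. By Lemma 2.3(b), the derivative of $t\mapsto\varphi(M+tW_y)$ is convex on $|t|\le\varepsilon/6$. Its value at $0$ is thus at most its mean, which gives

$$\Gamma^{H-M}(W_x,W_y)\le12\beta/\varepsilon .$$

Take $f(z)=\kappa|z-x|$ and $H-M=e^{\delta_f}H$. By (2.1), $\pm M\preceq C\kappa W$ for $\kappa\le1$, so this choice is allowed for small $\kappa$, uniformly in $\mathfrak F$. Undoing the conjugation gives

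$$\Gamma^{H-M}(W_x,W_y)=\cosh(\kappa|x-y|)\,\beta\chi(x,y).$$

This proves (ii). ∎

*Proof of Corollary 1.5.* Theorem 1.3 with $S=\{x\}$ and $\chi\le\beta$ gives, for $y\ne x$,

$$\sqrt{\chi(x,y)}\le C_{d,R}\,\beta J\max_{|w-x|\le R}\sqrt{\chi(w,y)}.$$

So (ii) holds for small $\beta$, and $T_c<\infty$. The formula for $T_c$ is Theorem 1.4.

A small change of temperature amounts to adding a small multiple of $H$, which is a perturbation with $r=R$. Hence normality at $T$ implies (iv) in a neighborhood of $T$. By Lemmas 3.1 and 4.1, the size of this neighborhood depends only on an upper bound for $\mathcal X(T)$, locally uniformly in $T$. So if $\mathcal X$ stays bounded along a sequence $T_n\to T_0>0$, then $\mathfrak F$ is normal at $T_0$. ∎

### 4.1 Proof of Lemma 4.1

In this proof $\omega$ refers to $H_\eta$, and constants may depend on $r$ but not on $\kappa$. We first show that a large class of quadratic perturbations creates no zeros. We then replace them, one at a time, by the terms of the given perturbation.

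**Step 1: Increments.** Expand each $V_x$ in products of the Majorana operators $c+c^*$ and $i(c-c^*)$. Up to a constant,

$$\sum_xV_x=\sum_\alpha v_\alpha O_\alpha,\qquad|v_\alpha|\le\varepsilon:=\max_x\|V_x\| .$$

Each $O_\alpha$ is a product of $2m_\alpha$ distinct Majorana operators within distance $r$ of a site $x_\alpha$, where $1\le m_\alpha\le m$. At most $C$ labels $\alpha$ belong to each site. The Dyson series reads

$$\frac{Z(H_\eta+\sum v_\alpha O_\alpha)}{Z(H_\eta)}=\omega\Big(\prod_\alpha E_\alpha\Big),\qquad E_\alpha=\sum_{n\ge0}(-v_\alpha)^n\int_{0<\tau_1<\dots<\tau_n<\beta}O_\alpha(\tau_1)\cdots O_\alpha(\tau_n)\,d\tau .$$

Sums and integrals are taken outside $\omega$. They converge absolutely by (3.3).

Given $0=\tau_0<\tau_1<\dots<\tau_n<\beta$, put $\ell_k=\tau_k-\tau_{k-1}$ and

$$\nabla_1A=A(\tau_1),\qquad\nabla_kA=A(\tau_k)-A(\tau_{k-1})\quad(k\ge2).$$

If $O_\alpha=\psi_1\cdots\psi_{2m_\alpha}$, antisymmetry gives

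$$O_\alpha(\tau_1)\cdots O_\alpha(\tau_n)=\prod_{k=1}^n\nabla_k\psi_1\wedge\dots\wedge\nabla_k\psi_{2m_\alpha}.$$

We apply the polarization identity $\Theta a\wedge a'=\frac14\sum_{j=0}^3i^{-j}\Pi(a+i^ja')$ to consecutive pairs. It shows that this expression is an average, with phase factors, of products

$$\prod_{k=1}^n\prod_{l=1}^{m_\alpha}\Pi(\nabla_kA_{kl}),\tag{4.1}$$

where $A_{kl}\in\mathcal L$ is supported within distance $r$ of $x_\alpha$ and $|A_{kl}|\le3$.

Let $\vartheta=1/(2m)$ and $0<\rho\le1$. Let $\mathcal D_\alpha$ be the set of all elements

$$\prod_{k=1}^n\prod_{l=1}^{m_\alpha}\big(1+u_{kl}\,\rho\,\ell_k^\vartheta\,\Pi(\nabla_kA_{kl})\big),\qquad|u_{kl}|\le\tfrac13 .$$

Here $n\ge0$ and the times are arbitrary, and the $A_{kl}$ are as above.

**Step 2: Quadratic perturbations.** We claim that for $\rho=c\kappa^d$ with $c$ small,

$$\omega\Big(\prod_\alpha D_\alpha\Big)\ne0\qquad\text{for all }D_\alpha\in\mathcal D_\alpha .\tag{4.2}$$

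Fix the times and the $A_{kl}$ for each $\alpha$. By Lemma 2.1, the left side is real stable in the variables $u$, which are indexed by $(\alpha,k,l)$. By Lemma 2.2(b),(c) it suffices to show $\|G\|<1$.

Fix $(\alpha,l)$ and $(\alpha',l')$, and let $D=|x_\alpha-x_{\alpha'}|$. We use primes for the objects belonging to the second pair. The corresponding block of $G$ satisfies

$$G_{kk'}^2=\rho^2(\ell_k\ell'_{k'})^\vartheta\,\gamma_{kk'},$$

where $-\gamma_{kk'}$ is the $\omega$-covariance of $\Pi(\nabla_kA_{kl})$ and $\Pi(\nabla'_{k'}A'_{k'l'})$. We bound $\gamma_{kk'}$ in two ways.

*Decay in space.* For $z\ne z'$, the covariance of $W_z(\tau)$ and $W_{z'}(\tau')$ is $-S_{zz'}(t)$ with $t=\tau-\tau'$ modulo $\beta$. The function $S_{zz'}$ is nonnegative by Lemmas 2.1 and 2.2(a). By (3.3), it is at most $1$ and its derivative is bounded by $\|[H_\eta,P_z]\|\le C$. Hence (3.2) gives

$$(\max_t S_{zz'}(t))^2\le Cg(z,z')^2 .$$

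For $z=z'$ the covariance is bounded by $C$.

Covariances of elements $\Pi(a)$ are nonpositive, and $\Pi(a-a')+\Pi(a+a')=2\Pi(a)+2\Pi(a')$. Together with the last relation in (2.1), this bounds $\gamma_{kk'}$ by finitely many of the covariances just considered. By (3.4),

$$\gamma_{kk'}\le Ce^{-\kappa D}.\tag{4.3}$$

*Regularity in time.* Say that $k$ is *free of* $k'$ if $k\ge2$ and $[\tau_{k-1},\tau_k]$ contains none of the at most two times occurring in $\nabla'_{k'}$. In that case, inserting $\Pi(\nabla_kA)$ in (2.2) replaces a factor $e^{-\ell_kH_\eta}$ by

$$[e^{-\ell_kH_\eta},\Pi(A)]-(\Theta A)\,[e^{-\ell_kH_\eta},A]+A\,[e^{-\ell_kH_\eta},\Theta A].$$

By Duhamel's formula, each commutator is an integral over an interval of length $\ell_k$ involving the commutator of $H_\eta$ with a local operator. So (3.3) gives

$$\gamma_{kk'}\le C\lambda_{kk'}\lambda'_{kk'}.\tag{4.4}$$

Here $\lambda_{kk'}=\ell_k$ if $k$ is free of $k'$, and $\lambda_{kk'}=1$ otherwise. The factor $\lambda'_{kk'}\in\{\ell'_{k'},1\}$ is defined symmetrically. If each index is free of the other, the two intervals are disjoint, so both factors are gained.

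Interpolating between (4.3) and (4.4), and using $\ell_k,\ell'_{k'}\le\beta$, we get

$$G_{kk'}^2\le C\rho^2e^{-\vartheta\kappa D}\lambda_{kk'}\lambda'_{kk'} .$$

For given $k$, at most five values of $k'$ fail to be free of $k$, and vice versa. Since $\sum\ell_k\le\beta$ and $\sum\ell'_{k'}\le\beta$, the sum of $\lambda_{kk'}\lambda'_{kk'}$ over the pairs in which at least one index is free of the other is at most $\beta^2+10\beta$. We bound this part of the block by its Hilbert–Schmidt norm. The remaining part has at most five entries in each row and column.

Hence the block has norm at most $C\rho e^{-\vartheta\kappa D/2}$, regardless of the number of times. The Schur test over the blocks gives $\|G\|\le C\rho\kappa^{-d}$. This proves (4.2).

**Step 3: Replacement.** The following argument is a variant of Asano's contraction [3]. We show by induction on the size of a set $\mathcal A$ of labels that

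$$\omega\Big(\prod_{\alpha\in\mathcal A}E_\alpha\prod_{\alpha\notin\mathcal A}D_\alpha\Big)\ne0\qquad\text{for all }D_\alpha\in\mathcal D_\alpha .$$

The case $\mathcal A=\emptyset$ is (4.2). Suppose the claim holds for $\mathcal A$, and let $\alpha\notin\mathcal A$. Fixing all factors except $D_\alpha$ defines a linear functional $\mu$ which has no zeros on $\mathcal D_\alpha$.

Set all $u_{kl}$ in $D_\alpha$ equal to $\zeta$. Then $\mu(D_\alpha)$ is a polynomial of degree at most $nm_\alpha$ without zeros in $|\zeta|\le1/3$. Its coefficient of $\zeta^{nm_\alpha}$ therefore has modulus at most $3^{nm_\alpha}|\mu(1)|$. This bounds $\mu$ on the products (4.1), and so

$$|\mu(O_\alpha(\tau_1)\cdots O_\alpha(\tau_n))|\le|\mu(1)|\prod_{k=1}^n\Big(\frac3{\rho\,\ell_k^\vartheta}\Big)^{m_\alpha}\le|\mu(1)|\prod_{k=1}^nC\rho^{-m}\ell_k^{-1/2}.$$

Integrating each $\ell_k$ over $[0,\beta]$ gives

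$$|\mu(E_\alpha)-\mu(1)|\le|\mu(1)|\sum_{n\ge1}(C\varepsilon\rho^{-m})^n .$$

For $\varepsilon\le c\rho^m$ the right side is less than $|\mu(1)|$, so $\mu(E_\alpha)\ne0$. This completes the induction. Taking for $\mathcal A$ the set of all labels proves the lemma. ∎

## 5 Proof of Theorem 1.8

Suppose that $\mathfrak F^0$ is normal. Let $V^1,\dots,V^n$ be periodic, even, self-adjoint interactions of finite range, and let $N$ run through multiples of all periods. The functions $N^{-d}\log Z(H+\sum s_jV^j)$ are analytic on a fixed polydisc. Their real parts are uniformly bounded above, and they converge for real $s$. By Vitali's theorem the limit is analytic. The choice $V^1=H$ covers the temperature, and $V^1=P$ shows that the even function $p$ has the required expansion.

Periodic equilibrium states, i.e. solutions of the Gibbs variational principle, are even and are tangent functionals of the pressure [2]. Differentiability thus determines their value on every local observable. This proves uniqueness.

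Conversely, suppose that $p$ has the stated expansion. We cannot exchange the limits $\eta\to0$ and $N\to\infty$. Instead we verify the finite-size criterion at a small constant field $\eta>0$, and then remove the field by Lemma 4.1.

**Zeros.** The function $Z(H-\eta P)$ is even and of exponential type. By Lemma 2.3(b) its zeros are $\pm it_j$ with $t_j>0$. Hadamard's theorem gives

$$\Phi_N(w):=\log\frac{Z(H-\sqrt wP)}{Z(H)}=\sum_j\log(1+w/t_j^2).$$

The function $|\Phi_N^{(l)}(w)|=(l-1)!\sum_j(t_j^2+w)^{-l}$ decreases on $w\ge0$. By the mean value theorem for finite differences,

$$|\Phi_N^{(l)}(w)|\le(l/w)^l\,\Big|\sum_{i=0}^l(-1)^i\binom li\Phi_N(iw/l)\Big| .$$

Moreover, $N^{-d}\Phi_N(w)\to\beta(p(\sqrt w)-p(0))$. So there is $M$, independent of $\eta$, such that for each small $\eta>0$ and all $N\ge N(\eta)$,

$$\sum_j(t_j^2+\eta^2)^{-l}\le MN^d,\qquad1\le l\le\nu .\tag{5.1}$$

**Cumulants.** From now on $F_n$ refers to $H_\eta=H-\eta Q_\Lambda$. We claim that

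$$|F_n(K_1,\dots,K_n)|\le CMN^d\qquad\text{if }2\le n\le2\nu\text{ and }\pm K_i\preceq W.\tag{5.2}$$

For imaginary $s$, a gauge rotation maps $\eta Q_\Lambda+sW$ to $\sqrt{\eta^2-s^2}\,P$. Therefore, for all $s$,

$$Z(H_\eta-sW)=Z(H_\eta)\prod_j\Big(1-\frac{s^2}{t_j^2+\eta^2}\Big).$$

By (5.1), this gives $-F_{2l}(W,\dots,W)\le CMN^d$ for $l\le\nu$.

Lemma 2.3(b) gives $-F_{2l}(X,Y,\dots,Y)\ge0$ for $X,Y\in\mathcal C$. So $Y\mapsto-F_{2l}(Y,\dots,Y)$ is nonnegative and increasing on $\mathcal C$, and the same bound holds for $0\preceq Y\preceq W$. For $n\ge2$ we have

$$F_n(Y,\dots,Y)=-(n-1)!\sum_js_j^{-n},$$

where the $s_j$ are the zeros of $Z(H_\eta-sY)$, all of which are real. The Cauchy–Schwarz inequality thus extends the bound to odd $n$ between $2$ and $2\nu$. The polarization formula

$$n!\,F_n(Y_1,\dots,Y_n)=\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}F_n(Y_I,\dots,Y_I),\qquad Y_I=\sum_{i\in I}Y_i,$$

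extends it to different arguments $0\preceq Y_i\preceq W$. Each $K_i$ is a difference of two such elements, and (5.2) follows.

**Moments.** Let $f$ be $1$-Lipschitz with $0\le f\le2\eta^{-1/(2\nu)}$. With $b^+=b$ and $b^-=b^*$, invariance under conjugation gives

$$\Gamma^{e^{t\delta_f}H_\eta}(W,W)=\sum_{x,y}\sum_{\sigma,\sigma'=\pm}e^{t(\sigma f(x)+\sigma'f(y))}\,\Gamma^{H_\eta}(ib_x^\sigma,ib_y^{\sigma'}).$$

Differentiate $2\nu-2$ times at $t=0$. On the left we obtain cumulants of order at most $2\nu$, whose arguments are $W$ and $\delta_f^nH_\eta$ with $1\le n\le2\nu-2$. By (2.1), $\pm\delta_f^nH_\eta\preceq CW$, so (5.2) applies. On the right all terms are nonnegative, and $f(x)+f(y)\ge|f(x)-f(y)|$. Hence

$$\sum_{x,y}|f(x)-f(y)|^{2\nu-2}g(x,y)^2\le CMN^d .$$

By (5.2), also $\sum_{x,y}g(x,y)^2=\Gamma(W,W)\le CMN^d$.

For large $N$ choose $q\in\frac{2\pi}N\mathbb Z$ between $\eta^{1/(2\nu)}$ and $2\eta^{1/(2\nu)}$. Let $f$ run through the $2d$ functions $q^{-1}(1+\cos qx_j)$ and $q^{-1}(1+\sin qx_j)$. If $|x-y|\le1/q$, one of them satisfies $|f(x)-f(y)|\ge c|x-y|$. By periodicity we obtain

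$$\max_x\sum_{|y-x|\le1/q}(1+|x-y|)^{2\nu-2}g(x,y)^2\le M',$$

with $M'$ independent of $\eta$ and $N$. Note that $2\nu-2\ge(d-2)_+$.

**Conclusion.** Let $L_0$, $\eta_0$ and $\kappa$ be given by Lemma 3.1 for $M'$. Let $\varepsilon$ be the resulting bound on $\|V_x\|$ in Lemma 4.1 with $r=0$. None of these depends on $\eta$. Fix $\eta\le\min\{\eta_0,\varepsilon/2\}$ so small that $1/q\ge L_0+R$.

Lemma 4.1 with $V_x=\eta Q_x-sP_x$ shows that $Z(H-sP)\ne0$ for $|s|\le\varepsilon/2$ and all large $N$. The finitely many remaining tori are covered by decreasing $\varepsilon$. This is condition (iv) of Theorem 1.4. ∎

## 6 Proof of Theorem 1.9

The Hamiltonians of the two families differ by $O(N^{d-1})$ in norm, so they have the same pressure $p(\eta)$. If $\mathfrak F^1$ is normal, then $p$ is analytic at $0$ by Vitali's theorem. By Theorem 1.8, $\mathfrak F^0$ is normal.

Now let $d\le2$ and let $\mathfrak F^0$ be normal. The converse is an analogue of the theorem of Martinelli, Olivieri and Schonmann for classical spins [17], but the proof is different. We switch on a pair field on $\Sigma$, create the boundary, and then reduce the field. Constants may now depend on those in Theorem 1.4(ii) for $\mathfrak F^0$.

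**Away from the boundary.** Write $H^1=H^0-K$ up to a real constant, where $\pm K\preceq CW_\Sigma$. Consider

$$H_{\lambda,\eta}=H^0-\lambda K-\eta Q_\Sigma,\qquad\lambda,\eta\in[0,1],$$

and put $\xi_x(\lambda,\eta)=\Gamma^{H_{\lambda,\eta}}(W_x,W_\Sigma)$. The first identity in (3.1), with $f\equiv1$ and $X=W_x$, gives $F_1(Q_x)=\eta\xi_x$. By (2.1) and the positivity of $\Gamma$ on $\mathcal C$,

$$|\partial_\eta(\eta\xi_x)|=|F_2(Q_x,Q_\Sigma)|\le\xi_x,\qquad|\partial_\lambda(\eta\xi_x)|=|F_2(Q_x,K)|\le C\xi_x .$$

Thus $\xi_x$ decreases in $\eta$, while $\eta^2\xi_x$ increases in $\eta$. Moreover, $\xi_x(\lambda,1)\le C\xi_x(0,1)$.

By Theorem 1.4(ii), $\xi_x(0,0)\le Ce^{-c\operatorname{dist}(x,\Sigma)}$. Fix $\eta\in(0,1]$. Along the whole path $(0,0)\to(0,1)\to(1,1)\to(1,\eta)$ we therefore have

$$\xi_x\le C\eta^{-2}e^{-c\operatorname{dist}(x,\Sigma)}.$$

By (2.3), the derivative of $g(x,y)^2$ along this path is at most $Cg(x,y)\sqrt{\xi_x\xi_y}$ in modulus. Integrating, we obtain for $H_{1,\eta}$

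$$g(x,y)\le Ce^{-c|x-y|}+C\eta^{-2}e^{-c\operatorname{dist}(y,\Sigma)}.\tag{6.1}$$

**Along the boundary.** Let $L\ge2R$ and $\eta=L^{-5}$. We recall the argument of Koma and Tasaki [13], adapted to this field. For $0<a\le1$ let

$$f(z)=a\max\Big\{0,\log\frac L{2(1+|z-x|)}\Big\}.$$

This function vanishes on $\partial_L(x)$. Since $d\le2$, the self-adjoint part of $e^{\pm\delta_f}H_{1,\eta}$ differs from $H_{1,\eta}$ in norm by at most

$$C\sum_{|z-w|\le R}(f(z)-f(w))^2+C\eta L^3\le Ca^2\log L+C .$$

Let $y\in\partial_L(x)$. In (3.2), split $P_x=b_x+b_x^*$ and conjugate the two terms by $e^{\delta_f}$ and $e^{-\delta_f}$, respectively. Each term gains the factor $e^{-f(x)}=(L/2)^{-a}$. In the Lie product formula, the anti-self-adjoint part of the conjugated Hamiltonian contributes only unitary factors. Hölder's inequality therefore gives $g(x,y)^2\le CL^{-a+Ca^2}$. For small fixed $a$ we obtain

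$$g(x,y)\le CL^{-c},\qquad y\in\partial_L(x).\tag{6.2}$$

**Conclusion.** Let $\ell=(\log L)^2$ with $L$ large. Each line parallel to a coordinate axis meets $\partial_L(x)$ in at most $4R$ points. So at most $C\ell$ points of $\partial_L(x)$ lie within distance $\ell$ of $\Sigma$. We use (6.2) for these points and (6.1) for the others. This gives

$$\phi_L(x)\le C\ell L^{-c}+CL\big(e^{-cL}+L^{10}e^{-c\ell}\big)+L^{-3},$$

which tends to zero as $L\to\infty$, uniformly in $x$ and $N$.

For large $L$, Lemma 3.1(a) gives (3.4) for $H_{1,\eta}$ with $\kappa\ge c/L$. Lemma 4.1 with $r=0$, where $m=2$, then allows on-site perturbations of norm $cL^{-4}$. Fix $L$ so large that this exceeds $2\eta$, and take $V_x=\eta1_\Sigma(x)Q_x-sP_x$. We obtain $Z(H^1-sP)\ne0$ for all $|s|\le\eta$ and all $H^1\in\mathfrak F^1$. By Theorem 1.4, $\mathfrak F^1$ is normal. ∎
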